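\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{protocol}{Protocol}
\newtheorem{remark}{Remark}
\newcommand{\cC}{\mathcal C}\newcommand{\cE}{\mathcal E}\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}\newcommand{\cK}{\mathcal K}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cT}{\mathcal T}\newcommand{\cX}{\mathcal X}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bX}{\mathbf X}\newcommand{\bZ}{\mathbf Z}\newcommand{\bU}{\mathbf U}
\newcommand{\bB}{\mathbf B}\newcommand{\bx}{\mathbf x}\newcommand{\bz}{\mathbf z}
\newcommand{\bu}{\mathbf u}\newcommand{\bc}{\mathbf c}\newcommand{\be}{\mathbf e}
\newcommand{\TD}{\operatorname{TD}}\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}\newcommand{\pg}{p_{\mathrm{guess}}}

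\title{The commitment capacity of unstructured noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Channel noise makes string commitment possible without computational assumptions.
In the unstructured noisy channel model of Wu, Hayashi and Tomamichel, a dishonest
party may replace the channel by any other one that obeys a min-entropy constraint.
They gave an achievable rate when the honest channel is binary symmetric, and left
other channels open. We determine the commitment capacity of this model for every
discrete memoryless channel and all values of the entropy constraints. The converse
allows arbitrary interaction and non-vanishing errors. For the binary symmetric
channel the capacity equals that of the unfair noisy channel with the same entropies,
so adversarial memory costs no rate. A single challenge of logarithmic length from
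the receiver achieves capacity. For binary symmetric noise we also show that the
receiver must speak: protocols without a challenge can exceed the earlier rate, but
they stay strictly below capacity whenever the capacity is positive and the sender
can reduce the noise.
\end{abstract}

\section{Introduction}
\subsection{Commitments}
A commitment lets Alice fix a message now and disclose it to Bob later
\cite{blum}. It must be hiding, so that Bob learns nothing before the disclosure, and
binding, so that Alice cannot disclose two different messages. Against unbounded
adversaries, noiseless communication cannot provide both properties, even if it is
quantum \cite{mayers,lochau}. Some further resource is needed, and a noisy channel is
one of the simplest that suffices \cite{crepeau}.

\subsection{The Noisy Channel Model}
Winter, Nascimento and Imai \cite{wni} showed that the commitment capacity of a
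non-redundant discrete memoryless channel (DMC) is its largest equivocation
$\max H(X|Z)$. For the binary symmetric channel BSC$(p)$ this is $h(p)$. Recent work
treats quantum and Gaussian channels \cite{hw,chou,cdbw}, again with a channel law that
neither party can alter.

In the unfair noisy channel of Damg{\aa}rd, Kilian and Salvail \cite{dks}, a cheater
may lower the transition probability from $p$ to $\gamma$. Put
$\kappa=(p-\gamma)/(1-2\gamma)$. Cr\'epeau, Dowsley and Nascimento \cite{cdn} obtained
the capacity $h(\gamma)-h(\kappa)$, with a converse for protocols whose transcript is
independent of the channel output given the input. Budkuley, Joshi, Mamindlapally and
Yadav \cite{bjmy} obtained $h(p)-h(\kappa)$ when only Alice can lower the noise. In both
models the cheater still faces binary symmetric noise.

The unstructured noisy channel (UsNC) of Wu, Hayashi and Tomamichel \cite{wht} drops
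this restriction. On a block of $n$ symbols, Alice may impose any output distribution
of smooth min-entropy at least $n\xi_A$. Bob may use any channel, even one with quantum
output, that leaves smooth min-entropy $n\xi_B$ in a uniform input. For an honest
BSC$(p)$, $\xi_A\in[2p,h(p)]$ and $\xi_B\le h(p)$, the main theorem of \cite{wht}
yields the rate
\begin{equation}\label{eq:old}
R_0=\xi_B-h(2\sigma),\qquad\text{where}\quad
\xi_A=g_p(\sigma):=(1-2\sigma)\,h\Big(\frac{p-\sigma}{1-2\sigma}\Big)+2\sigma .
\end{equation}
Here $2\sigma$ is the relative distance of a code, which the protocol takes to be below
$1/2$. To our knowledge this is the best known rate, and no converse has been stated
for the model. The rate $R_0$ is below the capacity of the unfair noisy channel, and
\cite{wht} attributes the gap to the stronger adversary. That paper also asks for an
extension to general DMCs.

\subsection{Contributions}
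Our main result, Theorem~\ref{thm:main}, is a single-letter formula for the capacity of
the UsNC model over any DMC. For BSC$(p)$ and all $\xi_A,\xi_B\in[0,h(p)]$ it reads
\begin{equation}\label{eq:bsc}
C=\big[\xi_B-h(\kappa)\big]_+,\qquad
\kappa=\frac{p-\gamma}{1-2\gamma},\qquad \gamma=h^{-1}(\xi_A).
\end{equation}
At $\xi_B=h(\gamma)$ and $\xi_B=h(p)$ these are the capacities of \cite{cdn} and
\cite{bjmy}, now attained against unstructured adversaries. For example, if $p=0.1$ and
$\xi_A=\xi_B=h(0.08)$, then $R_0\approx0.008$ and $C\approx0.240$.

Our second result, Theorem~\ref{thm:oneway}, concerns protocols in which Bob is silent
after the channel use, as he is in \cite{wht}. For the BSC their best rate $C_\to$
satisfies
\[
R_0+h(p)-\xi_A\le C_\to<C\qquad\text{whenever } R_0>0\text{ and }\xi_A<h(p).
\]

Several ingredients come from earlier work. Binding Alice by hash challenges is due to
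\cite{dks}, and \cite{cdn,bjmy} reach capacity with two challenges. We replace the first
of them by one fixed function, using sparse sampling as in \cite{althofer}. Our bound
on the number of strings that Alice can open adapts the single-letter analysis of dense
rectangles in typicality graphs \cite{hk,yac}, and its binary evaluation uses an
inequality from \cite{ops}. In the converse, splitting the channel into two stages
follows \cite{dks,cdn}, and the change of measure is in the spirit of Tyagi and
Watanabe \cite{tw}.

\section{Preliminaries}
\subsection{Basic notations}
Logarithms are to base $2$, and $[t]_+=\max\{t,0\}$. The binary entropy is $h$, its
inverse $h^{-1}$ takes values in $[0,1/2]$, and $a*b=a(1-b)+b(1-a)$. Boldface letters
denote sequences of length $n$, and $d_H$ is the Hamming distance. The distributions on
a finite set $\cX$ form the simplex $\Delta(\cX)$, and $\pi_\cX$ is the uniform one. For
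a channel $W$ with input distribution $Q$, we write $W\times Q$ for the joint state,
$I(Q,W)$ for the mutual information, and $H(W|Q)$ for the conditional output entropy.
We put $D(Q)=\log|\cX|-H(Q)$.

The generalized trace distance of subnormalized states is
$\TD(\rho,\tau)=\frac12\|\rho-\tau\|_1+\frac12|\tr\rho-\tr\tau|$. For subnormalized
distributions it bounds the difference in the mass of any event.

\subsection{Entropic quantities}
The min-entropy $H_{\min}(X|B)_\rho$ is the largest $l$ such that
$\rho\le2^{-l}\,\mathbb I\otimes\sigma_B$ for some state $\sigma_B$. Its smooth version
$H^\eps_{\min}$ is the maximum over subnormalized states within $\TD$-distance $\eps$
of $\rho$. For a classical-quantum (cq) state, $2^{-H_{\min}(X|B)}$ equals the optimal
guessing probability $\pg(X|B)$ \cite{krs}. We extend $\pg$ to all positive cq operators
by scaling. In particular, a possibly subnormalized classical channel $V$ satisfies
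\begin{equation}\label{eq:leak}
H_{\min}(\bX|B)_{V\times\pi_{\cX^n}}=n\log|\cX|-\log\sum_b\max_{\bx}V(b|\bx).
\end{equation}

\begin{lemma}[Leftover hashing \cite{renner,tssr}]\label{lem:lhl}
Let $\omega_{XB}$ be a positive cq operator, and let $f$ be drawn independently from a
2-universal family with range $\cM=\{0,1\}^\ell$. Then
\[
\|\omega_{f(X)fB}-\pi_\cM\otimes\omega_{fB}\|_1
\le\sqrt{2^\ell\,\tr(\omega)\,\pg(X|B)_\omega}.
\]
\end{lemma}
The cited statement has $\tr\omega=1$, and both sides scale linearly with $\omega$.

\begin{lemma}[\cite{ops}, adapted]\label{lem:ops}
If binary variables $X,Z$ are independent given $U$, then
$\Pr[X\ne Z]\ge h^{-1}(H(X|U))*h^{-1}(H(Z|U))$.
\end{lemma}
For constant $U$ this follows from $1-2(a*b)=(1-2a)(1-2b)$. The general case is
Jensen's inequality, since $(s,t)\mapsto h^{-1}(s)*h^{-1}(t)$ is jointly convex on
$[0,1]^2$ \cite[Section IV]{ops}.

\subsection{Types and splittings}
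Sequences in $\cX^n$ have at most $(n+1)^{|\cX|}$ types, and a uniform sequence has type
$Q$ with probability at most $2^{-nD(Q)}$. We need a concentration bound that is uniform
over all distributions on given alphabets.

\begin{lemma}\label{lem:conc}
Let $(X,V)$ have a finite joint distribution, let $\bx$ have type $P_X$, and draw
$V_i\sim P_{V|X=x_i}$ independently. Let $S,S'$ be functions of $(X,V)$, where $S$ takes
at most $s$ values, and let $S_i,S'_i$ be their values at $(x_i,V_i)$. Then
\[
\Pr\Big[\Big|\sum_i\log P_{S|S'}(S_i|S'_i)+nH(S|S')\Big|>n\eta\Big]\le\frac{2s}{n\eta^2}.
\]
\end{lemma}
\begin{proof}
The sum has mean $-nH(S|S')$. Its variance is at most
$n\,\mathbb E\log^2P_{S|S'}(S|S')\le2ns$, because $t\log^2t\le2$ on $[0,1]$. Apply
Chebyshev's inequality.
\end{proof}

\begin{definition}\label{def:split}
Fix a DMC $W:\cX\to\cZ$. A \emph{splitting} of $Q\in\Delta(\cX)$ is a finite Markov chain
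$X-U-Z$ with $(X,Z)\sim W\times Q$. It is \emph{$\xi$-feasible} if
\[
\text{(a) } H(Z|U)\ge\xi,\qquad\text{or}\qquad
\text{(b) $U$ takes values in $\cX$ and } P_{Z|U}=W.
\]
Let $J(Q,\xi)$ be the infimum of $I(X;U)$ over the $\xi$-feasible splittings of $Q$.
\end{definition}
A cheating Alice will simulate the stage $X\to U$ herself. Feasibility says that the
stage $U\to Z$ is a channel she is allowed to use. The choice $U=X$ is always feasible.
The next lemma is proved in Appendix~\ref{app:cont}.

\begin{lemma}\label{lem:cont}
The infimum is attained by some $U$ with at most $|\cX||\cZ|+3$ values, and $J$ is
continuous on $\Delta(\cX)\times[0,\infty)$.
\end{lemma}

\section{Commitment Capacity of the Unstructured Noisy Channel Model}
\subsection{Task Definition}\label{sec:task}
We use the model of \cite{wht}, with an arbitrary DMC in place of the BSC.

\begin{definition}[The UsNC model]
Let $\theta=(W,\eps_A,l_A,\eps_B,l_B)$, where $W:\cX\to\cZ$ is a DMC, the other entries
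are non-negative, and $l_B\le n\log|\cX|$. The $(n,\theta)$-UsNC behaves as follows.
\begin{itemize}
\item[(C1)] Between honest parties the channel is $W^n$.
\item[(C2)] A dishonest Alice may use any channel $W^A$ into $\cZ^n$, on any input set,
such that $H_{\min}^{\eps_A}(\bZ)_{W^A(x)}\ge l_A$ for every input $x$.
\item[(C3)] A dishonest Bob may use any cq channel $W^B$ on $\cX^n$ such that
$H_{\min}^{\eps_B}(\bX|B)_{W^B\times\pi_{\cX^n}}\ge l_B$.
\item[(C4)] A dishonest party may instead leave $W^n$ in place. Alice may decide this
when she transmits.
\end{itemize}
\end{definition}

\begin{remark}
Condition (C4) is not listed in \cite{wht}. It ensures, for all parameters, that a
cheater can do whatever an honest party can. It only makes achievability harder. For
the BSC with $\xi_A,\xi_B<h(p)$ the converse does not use it (Remark~\ref{rem:c4}).
\end{remark}

A protocol commits to a message $M\in\cM$. The commit phase uses the noisy channel once,
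on a block of $n$ symbols, with finitely many noiseless messages in either direction
before and after. The reveal phase is noiseless, may be interactive, and ends with Bob
accepting a message or rejecting. The honest parties and the noiseless channel are
classical, and as in \cite{wht} so is the data of a dishonest Alice. The three error
parameters are as follows.
\begin{enumerate}
\item Completeness: $\delta_c$ is the maximum over $m$ of the probability that an honest
execution on $m$ does not end with Bob accepting $m$.
\item Hiding: $\delta_h$ is the supremum, over dishonest Bobs and messages $m,m'$, of the
trace distance between his two states at the end of the commit phase.
\item Binding: a dishonest Alice runs the commit phase once. She then runs two reveal
strategies against two copies of honest Bob, both starting from his data at the end of
that phase. The supremum of the probability that the copies accept different messages
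is $\delta_b$.
\end{enumerate}
For a sequence of models $(n,\theta_n)$, the \emph{commitment capacity} is the supremum
of $\liminf\frac1n\log|\cM_n|$ over sequences of protocols with
$\delta_c,\delta_h,\delta_b\to0$.

\subsection{Protocol}
Choose a non-empty input set $\cC\subseteq\cX^n$, a test set $\cT(\bx)\subseteq\cZ^n$ for
each $\bx\in\cC$, and positive integers $k,\ell$. Call a subnormalized distribution $P$
on $\cZ^n$ \emph{admissible} if $\max_\bz P(\bz)\le2^{-l_A}$ or if $P=W^n(\cdot|\bu)$ for
some $\bu\in\cX^n$. The strings that pass the test with probability at least $\delta$
form the list
\[
\cL(P,\delta)=\{\bx\in\cC: P(\cT(\bx))\ge\delta\}.
\]
Let $N$ be the least positive integer with $|\cL(P,2^{-k})|\le N$ for all admissible $P$.
Put
\[
\Gamma=\frac{|\cX|^n}{|\cC|},\qquad d=\lceil n\log(2|\cX||\cZ|)\rceil,\qquad
w=3k+1+\lceil5\log d\rceil .
\]
One function with $N$ values shortens all of Alice's lists at once (see
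Appendix~\ref{app:col} for the proof).

\begin{lemma}\label{lem:col}
There is a map $\chi:\cC\to\{1,\dots,N\}$ such that
$|\cL(P,8\cdot2^{-k})\cap\chi^{-1}(j)|\le2d^22^k$ for every admissible $P$ and every $j$.
\end{lemma}

Encode each $\bx\in\cX^n$ injectively by $d$ bits, and let $\phi_\bx$ be the polynomial
of degree less than $d$ over $\mathbb F_{2^w}$ with these coefficients. Fix a 2-universal
family of functions from $\cC$ to $\cM=\{0,1\}^\ell$.

\begin{protocol}[String commitment with one challenge]\label{pt}\leavevmode

\noindent\textbf{Commit phase:}
\begin{enumerate}
\item Alice sends a uniform $\bX\in\cC$ through the noisy channel and announces
$\chi(\bX)$. Bob receives $\bZ$.
\item Bob announces a uniform challenge $r\in\mathbb F_{2^w}$.
\item Alice draws $f$ from the family and announces $\phi_\bX(r)$, $f$ and
$M\oplus f(\bX)$.
\end{enumerate}
\textbf{Reveal phase:} Alice sends $(M,\bX)$. Bob accepts $M$ if $\bX\in\cC$,
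$\bZ\in\cT(\bX)$, and the pair agrees with all her announcements.
\end{protocol}

\begin{theorem}\label{thm:finite}
In the $(n,\theta)$-UsNC model, Protocol~\ref{pt} satisfies
\begin{align}
\delta_c&\le\max_{\bx\in\cC}\big(1-W^n(\cT(\bx)|\bx)\big),\label{eq:c}\\
\delta_h&\le\sqrt{\Gamma N\,2^{\ell+w+1-l_B}}+2\Gamma\eps_B,\label{eq:h}\\
\delta_b&\le9\cdot2^{-k}+\eps_A,\label{eq:b}
\end{align}
where \eqref{eq:h} refers to all attacks whose channel satisfies (C3).
\end{theorem}

To apply the theorem we must bound $N$. This is done in Appendix~\ref{app:list}.

\begin{lemma}\label{lem:list}\leavevmode
\begin{enumerate}
\item[(i)] Fix $Q\in\Delta(\cX)$, and let $l_A/n\to\xi_A$, $k=\lceil\log n\rceil$ and
$\nu=n^{-1/4}$. With $P_\bx$ and $P_{\bx\bz}$ denoting types, let
\[
\cC=\{\bx:\|P_\bx-Q\|_\infty\le\nu\},\qquad
\cT(\bx)=\{\bz:\|P_{\bx\bz}-W\times P_\bx\|_\infty\le\nu\}.
\]
Then $\limsup\frac1n\log N\le H(Q)-J(Q,\xi_A)$.
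\item[(ii)] Let $W=\mathrm{BSC}(p)$, $k\le l_A\le n$ and $\nu=\sqrt{k\ln2/(2n)}$, and
assume $p+2\nu\le1/2$. Let $\cC=\{0,1\}^n$ and
$\cT(\bx)=\{\bz:d_H(\bx,\bz)\le n(p+\nu)\}$. Then $\log N\le nh(\kappa_n)+k$, where
\[
\gamma_n=\min\Big\{p,\;h^{-1}\Big(\frac{l_A-k}{n}\Big)\Big\},\qquad
\kappa_n=\frac{p+2\nu-\gamma_n}{1-2\gamma_n}.
\]
\end{enumerate}
\end{lemma}

In case (ii) we have $\Gamma=1$ and $d=3n$, and Hoeffding's inequality bounds
\eqref{eq:c} by $2^{-k}$. This gives an explicit counterpart of
\cite[Theorem 1]{wht}.

\begin{corollary}
In the setting of Lemma~\ref{lem:list}(ii), let
$\ell\le l_B-nh(\kappa_n)-6k-5\log(3n)-3$. Against the adversaries (C2) and (C3),
Protocol~\ref{pt} commits to $\ell$ bits with
\[
\delta_c\le2^{-k},\qquad\delta_h\le2^{-k}+2\eps_B,\qquad\delta_b\le9\cdot2^{-k}+\eps_A .
\]
\end{corollary}

\subsection{Proof of Theorem~\ref{thm:finite}}\label{sec:finite}
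An honest opening fails only if $\bZ\notin\cT(\bX)$, which gives \eqref{eq:c}.

\subsubsection{Proof of hiding}
We bound Bob's probability of guessing $\bX$ and then apply leftover hashing. We may
assume $2\Gamma\eps_B\le1$.

\textbf{Step 1:} Restrict the input to $\cC$.

Let $\rho=W^B\times\pi_{\cX^n}$. By (C3) there is a subnormalized
$\tau\le2^{-l_B}\,\mathbb I\otimes\sigma_B$ with $\|\rho-\tau\|_1\le2\eps_B$. In both
operators keep only the diagonal blocks indexed by $\bx\in\cC$, and multiply by $\Gamma$.
Call the results $\rho'$ and $\tau'$. Then $\rho'$ is the actual state after the channel
use, and
\[
\|\rho'-\tau'\|_1\le2\Gamma\eps_B,\qquad\tr\tau'\le2,\qquad
\pg(\bX|B)_{\tau'}\le\Gamma2^{-l_B}.
\]

\textbf{Step 2:} Account for the announcements.

Run the protocol on $\tau'$ until Bob has received $\chi(\bX)$ and $\phi_\bX(r)$, and let
$B'$ be everything he then holds. A guesser with access to $B$ alone can choose these two
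values uniformly at random and run Bob's strategy on them. Hence
$\pg(\bX|B')\le N2^w\,\Gamma2^{-l_B}$.

By Lemma~\ref{lem:lhl}, for every $m$ the final operator obtained from $\tau'$ is within
$\sqrt{\Gamma N2^{\ell+w+1-l_B}}$ in trace norm of an operator that does not depend on
$m$. Replacing $\tau'$ by $\rho'$ adds at most $2\Gamma\eps_B$. The triangle inequality
for two messages gives \eqref{eq:h}.

\subsubsection{Proof of binding}
Condition on Alice's private randomness. This fixes her first announcement $j$ and the
distribution of $\bZ$, which is within distance $\eps_A$ of some admissible $P$. Her
openings $(m_0,\bx_0)$ and $(m_1,\bx_1)$ are functions of $r$, and $r$ is independent of
$\bZ$.

Call $r$ bad if $\phi_\bx(r)=\phi_{\bx'}(r)$ for two distinct strings in
$\cL(P,8\cdot2^{-k})\cap\chi^{-1}(j)$. Two distinct polynomials agree at fewer than $d$
points, so Lemma~\ref{lem:col} gives
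\[
\Pr[r\text{ is bad}]\le\tfrac12(2d^22^k)^2\,d\,2^{-w}\le2^{-k}.
\]
Fix an $r$ that is not bad. If both openings agree with the announcements and
$m_0\ne m_1$, then $\bx_0\ne\bx_1$, both lie in $\chi^{-1}(j)$, and
$\phi_{\bx_0}(r)=\phi_{\bx_1}(r)$. So one of them lies outside $\cL(P,8\cdot2^{-k})$. That
one passes Bob's test with probability at most $8\cdot2^{-k}+\eps_A$. This proves
\eqref{eq:b}.\hfill$\square$

\begin{remark}
The map $\chi$ is not explicit. As in \cite{dks,cdn}, Bob can instead choose it after the
channel use, at the cost of a second challenge. Let it be $(d+k+1)$-wise independent with
$N'$ values, where $N\le N'\le2^d$. Then only the single list $\cL(P,2^{-k})$ matters. It
has more than $d+k$ elements in some fibre of $\chi$ with probability at most
$N'/(d+k+1)!\le2^{-k}$. So the proof above gives Theorem~\ref{thm:finite} with $N'$ in
place of $N$. For the BSC, with $N'$ a power of two, this variant runs in polynomial time.
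\end{remark}

\subsection{Asymptotic rate}
Consider a sequence of models with a fixed DMC $W$ such that
\begin{equation}\label{eq:lim}
\eps_A,\eps_B\to0,\qquad\frac{l_A}n\to\xi_A,\qquad\frac{l_B}n\to\xi_B,\qquad
-\frac1n\log\eps_B\to E\in[0,\infty].
\end{equation}
Put $\lambda=\log|\cX|-\xi_B$. This is the rate at which (C3) lets Bob learn about the
input.

\begin{theorem}[Main result]\label{thm:main}
For every DMC $W$, every $\xi_A\ge0$, every $\xi_B\in[0,\log|\cX|]$ and every $E$, the
commitment capacity under \eqref{eq:lim} is
\begin{equation}\label{eq:cap}
C=\max_{Q:\,D(Q)\le E}\Big[J(Q,\xi_A)-\max\{\lambda,\,I(Q,W)\}\Big]_+ .
\end{equation}
Protocol~\ref{pt} achieves every rate below $C$ with a challenge of $O(\log n)$ bits.
Conversely, every sequence of protocols with $\limsup(2\delta_c+2\delta_h+\delta_b)<1$
satisfies $\limsup\frac1n\log|\cM_n|\le C$.
\end{theorem}

The exponent $E$ appears because (C3) refers to a uniform input. Smoothing lets Bob read
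perfectly any set of inputs of uniform measure $\eps_B$, so Alice must avoid types that
are too rare.

If no manipulation is possible ($\xi_A>\log|\cZ|$, $\lambda=0$, $E=\infty$) and no row of
$W$ is a mixture of the others, then $U=X$ is the only feasible splitting. In that case
\eqref{eq:cap} is the formula $\max_QH(X|Z)$ of \cite{wni}.

\begin{corollary}\label{cor:bsc}
For $W=\mathrm{BSC}(p)$ with $0<p<1/2$ and $\xi_A,\xi_B\in[0,h(p)]$, the capacity is given
by \eqref{eq:bsc}, for every $E$.
\end{corollary}
\begin{proof}
We have $I(Q,W)\le1-h(p)\le\lambda=1-\xi_B$ for all $Q$. Since $\kappa*\gamma=p$, the
channel BSC$(\kappa)$ followed by BSC$(\gamma)$ is a $\xi_A$-feasible splitting of any
$Q$. Hence $J(Q,\xi_A)\le1-h(\kappa)$. In the other direction, every feasible splitting
has $H(Z|U)\ge\xi_A$, so Lemma~\ref{lem:ops} gives $p\ge h^{-1}(H(X|U))*\gamma$. Thus
$H(X|U)\le h(\kappa)$, and $J(Q,\xi_A)=1-h(\kappa)$ for uniform $Q$.
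\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:main}
\subsubsection{Proof of achievability}
Let $0<R<C$, and choose $Q$ with $D(Q)\le E$ and
$R<J(Q,\xi_A)-\max\{\lambda,I(Q,W)\}$. If $E=0$, then $Q$ is uniform. If $E>0$, then by
Lemma~\ref{lem:cont} we may mix $Q$ slightly with $\pi_\cX$, so that it has full support
and $D(Q)<E$. Use the parameters of Lemma~\ref{lem:list}(i) and $\ell=\lfloor nR\rfloor$.
Then $w=O(\log n)$, $\delta_c\to0$ by Hoeffding's inequality, and $\delta_b\to0$ by
\eqref{eq:b}.

We have $\Gamma=2^{nD(Q)+o(n)}$, and $\Gamma\to1$ if $Q$ is uniform. In both cases
$\Gamma\eps_B\to0$. By Lemma~\ref{lem:list}(i),
\[
\frac1n\log\big(\Gamma N2^{\ell+w+1-l_B}\big)\le R-J(Q,\xi_A)+\lambda+o(1).
\]
So \eqref{eq:h} tends to zero.

It remains to treat a Bob who keeps $W^n$. Let $P_Z$ be the output distribution for $Q$,
and fix $\eta>0$. Obtain $V$ from $W^n$ by replacing the output with a symbol $\perp$
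whenever $W^n(\bz|\bx)>2^{n(I(Q,W)+\eta)}P_Z^n(\bz)$. By Chebyshev's inequality this has
probability $o(1)$, uniformly over $\bx\in\cC$. By \eqref{eq:leak}, $V$ satisfies (C3)
with no smoothing and with $n(\log|\cX|-I(Q,W)-\eta)-1$ in place of $l_B$. The previous
estimate then applies with $I(Q,W)+\eta$ in place of $\lambda$. For small $\eta$ it gives
$\delta_h\to0$.

\subsubsection{Proof of the converse}
Binding will force the message to be predictable from the middle variable of a splitting.
Hiding will limit how long such a message can be.

\textbf{Step 1:} Split an honest execution.

For each type $Q$, fix a splitting of $Q$ in which $U$ has at most $|\cX||\cZ|+3$ values.
Run the commit phase honestly on a uniform $M$, and realize $W^n$ in two stages. If $\bX$
has type $Q$, use the splitting of $Q$ to draw $\bU$ from $\bX$ and then $\bZ$ from $\bU$,
letter by letter. Put $Y=(Q,\bU)$. All single-letter distributions below belong to the
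splitting of this $Q$.

Let $T$ be the noiseless transcript. Alice's view $V_A$ consists of $M$, her coins, $\bX$
and $T$. Bob's view $V_B$ consists of his coins, $\bZ$ and $T$. For views with the same
transcript,
\begin{equation}\label{eq:fact}
P(v_A,y,v_B)=\alpha(v_A)\,P(y|\bx)\,P(\bz|y)\,\beta(v_B).
\end{equation}
Here $\alpha(v_A)$ is the probability of Alice's message and coins, times the indicator
that her moves in $v_A$ follow the protocol, and $\beta$ is defined likewise. In
particular, $V_A$ and $V_B$ are independent given $(Y,T)$.

\textbf{Step 2:} Use the hiding property.

\begin{lemma}\label{lem:guess}
Fix $\eta>0$ and $c\ge0$. Suppose that the chosen splittings satisfy
$I(X;U)-\max\{\lambda,I(Q,W)\}\le c$ whenever $D(Q)\le E+\eta$. Then every $M'$ computed
from $(Y,T)$ and fresh randomness satisfies
\[
\Pr[M'=M]\le2\delta_h+\frac{2^{n(c+4\eta)}}{|\cM|}+o(1).
\]
\end{lemma}
\begin{proof}
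For each type let $B=(Z,\tilde U)$, where $\tilde U$ equals $U$ with probability $t_Q$ and
is erased otherwise, independently of $(X,U,Z)$. Then $X-U-B$ is a Markov chain and
$I(X;B)=t_QI(X;U)+(1-t_Q)I(Q,W)$. Divide the types into three classes.
\begin{enumerate}
\item[(I)] If $D(Q)>E+\eta$, put $t_Q=1$.
\item[(II)] If $D(Q)\le E+\eta$ and $I(Q,W)\le\lambda-\eta$, choose $t_Q$ so that
$I(X;B)=\min\{I(X;U),\lambda-\eta\}$.
\item[(III)] Otherwise put $t_Q=0$.
\end{enumerate}
In every class,
\begin{equation}\label{eq:cmi}
I(X;U|B)=I(X;U)-I(X;B)\le c+\eta .
\end{equation}
Add the sequence $\bB$ to the split execution, and put $O=(Q,\bB)$.

\emph{Bob's attacks.} Let $W^B$ output $O$ if $Q$ is in class (I), or if $Q$ is in class
(II) and
\begin{equation}\label{eq:trunc}
P^n_{B|X}(\bB|\bX)\le2^{n(\lambda-\eta/2)}P_B^n(\bB).
\end{equation}
In all other cases it outputs $\perp$. By Lemma~\ref{lem:conc}, \eqref{eq:trunc} fails
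with probability $o(1)$ in class (II).

This channel satisfies (C3) for large $n$. Indeed, inputs of class (I) have uniform
measure at most $(n+1)^{|\cX|}2^{-n(E+\eta)}\le\eps_B$, so smoothing may delete them. (The
class is empty if $E=\infty$.) Over the remaining inputs,
\[
\sum_o\max_\bx W^B(o|\bx)\le1+(n+1)^{|\cX|}2^{n(\lambda-\eta/2)},
\]
and the second term is absent if $\lambda<\eta$. Since $l_B\le n\log|\cX|$, the sum is
eventually at most $|\cX|^n2^{-l_B}=2^{n\lambda+o(n)}$ in either case. Now use
\eqref{eq:leak}.

Put $\Omega_1=(O,T)$ if the output is not $\perp$, and $\Omega_1=\perp$ otherwise. Bob can
reproduce the joint distribution of $(M,\Omega_1)$ by using $W^B$ and following the
protocol, because $O$ contains $\bZ$. He obtains $\Omega_2=(\bZ,T)$ by keeping $W^n$. So
for $j=1,2$ the distribution of $(M,\Omega_j)$ is within $\delta_h$ of
$\pi_\cM\times P_{\Omega_j}$. Let $\cG_j$ be the event
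$P_{M|\Omega_j}(M|\Omega_j)\le2^{n\eta}/|\cM|$. Under the product distribution it fails
with probability at most $2^{-n\eta}$. In the execution it therefore fails with
probability at most $\delta_h+2^{-n\eta}$. Define
\[
\cF_1=\cG_1\cap\{\Omega_1\ne\perp\},\qquad
\cF_2=\cG_2\cap\{Q\text{ is in class (III)}\}.
\]
Then $\Pr[\cF_1\cup\cF_2]\ge1-2\delta_h-o(1)$.

\emph{Change of measure.} By \eqref{eq:fact}, the distribution of $\bU$ given
$(M,\bX,O,T)$ is $P^n_{U|XB}(\cdot|\bX,\bB)$. By \eqref{eq:cmi} and
Lemma~\ref{lem:conc}, the event
\[
\cE=\big\{P^n_{U|XB}(\bU|\bX,\bB)\le2^{n(c+2\eta)}P^n_{U|B}(\bU|\bB)\big\}
\]
has probability $1-o(1)$. Extend the guessing rule arbitrarily to inputs of probability
zero. Let $q(\cdot|o,t)$ be the distribution of its output when $O=o$, $T=t$, and $\bU$ is
instead drawn from $P^n_{U|B}(\cdot|\bB)$. Each $\cF_j$ is determined by $(M,\bX,O,T)$, so
\[
\Pr[M'=M,\cE,\cF_j]\le2^{n(c+2\eta)}\sum_{m,o,t}\Pr[M=m,O=o,T=t,\cF_j]\;q(m|o,t).
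\]
For $j=1$, the probability in the sum is at most
$2^{n\eta}|\cM|^{-1}\Pr[\Omega_1=(o,t)]$, so the sum is at most $2^{n\eta}/|\cM|$. For
$j=2$, the value $o$ is determined by the type and by $\bz$, and the probability is at most
$2^{n\eta}|\cM|^{-1}\Pr[\Omega_2=(\bz,t)]$. So the sum is at most
$(n+1)^{|\cX|}2^{n\eta}/|\cM|$. Adding these bounds proves the lemma.
\end{proof}

\textbf{Step 3:} Use the binding property.

Fix $\eta>0$, and choose for each type a splitting that attains $J(Q,\xi_A+\eta)$. Alice
commits honestly to a uniform $M$, except that she draws $Y$ herself and uses the channel
$P(\bz|y)$. Afterwards she draws a second view $V_A'$, with message $M'$, from
$P_{V_A|YT}$. She opens once from $V_A$ and once from $V_A'$. By Step~1, $(V'_A,V_B)$ has
the same distribution as $(V_A,V_B)$. Each opening is therefore accepted, with its own
message, with probability at least $1-\delta_c$. She succeeds with probability at least
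$1-2\delta_c-\Pr[M'=M]$.

Her channel must also be permitted. If the splitting satisfies (a) of
Definition~\ref{def:split}, then $\xi_A+\eta\le H(Z|U)\le\log|\cZ|$. She modifies the
channel by replacing each output that has $P(\bz|y)>2^{-l_A-1}$ with a uniform element of
$\cZ^n$. For large $n$, every output then has probability at most
$2^{-l_A-1}+|\cZ|^{-n}\le2^{-l_A}$, so (C2) holds. By Lemma~\ref{lem:conc}, a replacement
occurs with probability $o(1)$. If the splitting satisfies only (b), she sends $\bU$
through $W^n$. Hence
\begin{equation}\label{eq:bind}
\Pr[M'=M]\ge1-2\delta_c-\delta_b-o(1).
\end{equation}

Let $C_\eta$ be the right side of \eqref{eq:cap} with $\xi_A+\eta$ and $E+\eta$ in place
of $\xi_A$ and $E$. Lemma~\ref{lem:guess} with $c=C_\eta$ and \eqref{eq:bind} give
\[
1-2\delta_c-2\delta_h-\delta_b-o(1)\le\frac{2^{n(C_\eta+4\eta)}}{|\cM_n|}.
\]
The left side is eventually bounded below by a positive constant, so
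$\limsup\frac1n\log|\cM_n|\le C_\eta+4\eta$. By Lemma~\ref{lem:cont} and compactness of
$\Delta(\cX)$, we have $C_\eta\to C$ as $\eta\to0$.\hfill$\square$

\begin{remark}\label{rem:c4}
For the BSC with $\xi_A,\xi_B<h(p)$ and small $\eta$, every feasible splitting satisfies
(a), and class (III) is empty. Then $\Omega_2$ is not needed, and both attacks obey (C2)
and (C3) as stated in \cite{wht}.
\end{remark}

\section{Commitment Without a Challenge}
In this section $W=\mathrm{BSC}(p)$ with $0<p<1/2$, and $\xi_A,\xi_B\in[0,h(p)]$. Call a
protocol \emph{one-way} if Bob sends nothing between the channel use and the end of the
commit phase. Let $C_\to$ be the capacity for such protocols. For $0\le s\le p$ put
\[
\psi(s)=p\,h\Big(\frac sp\Big)+(1-p)\,h\Big(\frac s{1-p}\Big)=h(2s)+g_p(s)-h(p).
\]
The identity is the chain rule for two bits of means $p$ and $2s$ that both equal $1$ with
probability $s$. Differentiation shows that $\psi$ increases on $[0,p(1-p)]$ and that
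$g_p$ strictly decreases on $[0,p]$.

\begin{theorem}\label{thm:oneway}\leavevmode
\begin{enumerate}
\item[(i)] If $\xi_A=g_p(\sigma)$ with $\sigma<p(1-p)$, then
$C_\to\ge\xi_B-h(2\sigma)+h(p)-\xi_A$.
\item[(ii)] Let $s\in(0,p]$ and $\gamma_s=(p-s)/(1-2s)$. If $h(\gamma_s*s^3)>\xi_A$, then
$C_\to\le[\xi_B-h(s)]_+$.
\item[(iii)] If $C>0$ and $\xi_A<h(p)$, then $C_\to<C$.
\end{enumerate}
\end{theorem}
Part (i) applies whenever the rate \eqref{eq:old} is positive, since then $2\sigma<p$.

\subsection{Proof of the lower bound}
We allow the code to contain close pairs, and Bob rejects when a close competitor also
explains his output.

Call $\be\in\{0,1\}^n$ typical if its weight is within $n^{3/4}$ of $np$. If $\be$ and
$\be+\bc$ are typical and $\bc$ has weight $2sn$, then the supports of $\be$ and $\bc$
share $sn+O(n^{3/4})$ positions. The estimate $\binom ab\le2^{ah(b/a)}$ therefore gives
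two counts, uniformly in $s$. For fixed $\be$ and $s\le p$ there are at most
$2^{n\psi(s)+o(n)}$ such $\bc$. For fixed $\bc$ there are at most
$2^{ng_p(\min\{s,p\})+o(n)}$ such $\be$.

Fix $\sigma'\in(\sigma,p(1-p))$ and $\eta>0$. Let $G$ be a binary matrix with $n$ columns
and $a=\lceil n(\psi(\sigma')+\eta)\rceil$ rows. Alice transmits a uniform
$\bX\in\{0,1\}^n$ and announces $G\bX$, $f$ and $M\oplus f(\bX)$. Bob accepts an opening
that agrees with these announcements if $\bZ+\bX$ is typical and no non-zero
$\bc\in\ker G$ of weight at most $2\sigma'n$ makes $\bZ+\bX+\bc$ typical.

For a uniformly random $G$, each $\bc\ne0$ lies in the kernel with probability $2^{-a}$.
By the first count, some $G$ has $\delta_c\le2^{-n\eta+o(n)}+o(1)$.

Two distinct accepted strings differ by an element of $\ker G$, which must have weight
above $2\sigma'n$. By the second count, at most $2^{ng_p(\sigma')+o(n)}$ outputs are
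accepted for any such pair, and Alice chooses the pair without seeing $\bZ$. Under (C2) or
(C4), the distribution of $\bZ$ is within $o(1)$ of a subnormalized one bounded by
$2^{-n\xi_A+o(n)}$. Since $g_p(\sigma')<\xi_A$, we get $\delta_b\to0$.

The hiding arguments of Sections~\ref{sec:finite} and~\ref{sec:main} apply with
$\Gamma=1$ and with $2^a$ in place of $N2^w$. They allow every rate below
$\xi_B-\psi(\sigma')-\eta$. Letting $\sigma'\to\sigma$ and $\eta\to0$ proves (i).

\subsection{Proof of the upper bound}
In a one-way protocol Alice can prepare both openings before she transmits. She can then
forget $\bU$, and her remaining uncertainty about it counts towards (C2).

For every type, split $W$ into $V=\mathrm{BSC}(s)$ followed by BSC$(\gamma_s)$. The
splitting channels do not depend on the type, so \eqref{eq:fact} holds with $\bU$ in place
of $Y$. Draw $V_A'$ from $P_{V_A|\bU T}$. Lemma~\ref{lem:guess} applies to its message $M'$
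with $c=[\xi_B-h(s)]_+$. It therefore suffices to prove \eqref{eq:bind}.

Since the protocol is one-way, all of $V_A$, including $T$, is determined before the
channel use. Alice draws $\bU$ and $V_A'$ privately, discards $\bU$, and uses the channel
$P_{\bZ|V_AV'_A}$. Given $T$, Bob's coins are independent of $(V_A,V_A',\bZ)$. So
$(V_A,V_A',V_B)$ has the same distribution as in the split execution.

If the two views contain the inputs $\bx,\bx'$ and the transcript $t$, then as a function
of $\bu$,
\[
P(\bu|v_A,v_A')\ \propto\
\frac{V^n(\bu|\bx)\,V^n(\bu|\bx')}{\sum_{\tilde\bx}P(\tilde\bx|t)\,V^n(\bu|\tilde\bx)}.
\]
Flipping one bit of $\bu$ changes each of the three factors by a ratio of at most
$(1-s)/s$. Given the views and the other bits, $U_i$ therefore takes each value with
probability at least $s^3/(s^3+(1-s)^3)\ge s^3$. Hence, given the views and $Z^{i-1}$, the
bit $Z_i$ takes each value with probability at least $\gamma_s*s^3$.

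The variables $-\log P(Z_i|Z^{i-1},v_A,v'_A)$ are thus bounded, and their conditional
means are at least $h(\gamma_s*s^3)>\xi_A$. By Azuma's inequality,
$P(\bZ|v_A,v_A')\le2^{-l_A-1}$ with probability $1-o(1)$, uniformly in the views. The
replacement used in Step~3 of the converse now makes the channel satisfy (C2). This proves
\eqref{eq:bind}, and hence (ii).

Under the assumptions of (iii) we have $0<\kappa<p$. At $s=\kappa$ we have
$\gamma_s=\gamma$ and $h(\gamma*\kappa^3)>\xi_A$. By continuity, the hypothesis of (ii)
also holds for some $s>\kappa$. Then $C_\to\le[\xi_B-h(s)]_+<C$.\hfill$\square$

\section{Application in the Noisy-Quantum-Storage Model}
In \cite[Section IV]{wht}, a UsNC is built by sending $n$ qubits over a noiseless line. Its
honest channel is BSC$(p_0)$ with $p_0=\sin^2(\pi/8)$. For quantum storage of fixed
dimension it has $\eps_A,\eps_B\to0$, $\xi_A=h(p_0)$ and $\xi_B=1/2$.

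Suppose now that the line between honest parties is depolarizing, and shrinks Bloch vectors
by the factor $1-2q$. The honest channel becomes BSC$(p_0*q)$. The entropy bounds are
unchanged, because they already hold for a cheater with a noiseless line. In
Corollary~\ref{cor:bsc} we then have $\gamma=p_0$ and $\kappa=q$. Under the security
definitions of Section~\ref{sec:task}, the rate $\frac12-h(q)$ is therefore achievable. It
is positive up to $q\approx11\%$, whereas \eqref{eq:old} vanishes at $q\approx3.2\%$. We do
not claim that this rate is optimal among protocols that use the qubits in other ways.

\section{Conclusion}
We have determined the commitment capacity of the UsNC model over every DMC. For the BSC,
an adversary limited only by entropy forces the same rate as one limited to binary
symmetric noise of that entropy. When Alice can reduce the noise, reaching a positive
capacity requires a message from Bob after the channel use, and $O(\log n)$ bits suffice.
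The two bounds in Theorem~\ref{thm:oneway} leave a gap, and the exact value of $C_\to$
remains open.

\appendices
\section{Proof of Lemma~\ref{lem:cont}}\label{app:cont}
Let $\Lambda$ be the set of tuples
\[
\big(P_{XZ},\ I(X;Z|U),\ H(X|U),\ H(Z|U)\big)
\]
over all finite variables $U$ jointly distributed with $X\in\cX$ and $Z\in\cZ$. It is the
convex hull of a continuous image of $\Delta(\cX\times\cZ)$, so it is convex and compact.
By Carath\'eodory's theorem, each of its points is realized with at most $|\cX||\cZ|+3$
values of $U$.

Every splitting has $H(Z|U)=H(Z|U,X)\le H(W|Q)$, with equality for $U=X$. So splittings
that satisfy (a) exist exactly on the polytope $\{(Q,\xi):0\le\xi\le H(W|Q)\}$. Let
$L_a(Q,\xi)$ be their largest value of $H(X|U)$. By the properties of $\Lambda$, this
maximum is attained, and $L_a$ is concave and upper semicontinuous.

Splittings that satisfy (b) correspond to the distributions $P_{UX}$ on $\cX\times\cX$ with
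\begin{equation}\label{eq:typeb}
\sum_uP_{UX}(u,x)W(z|u)=Q(x)W(z|x)\qquad\text{for all }x,z.
\end{equation}
These conditions are linear, and $H(X|U)$ is concave and continuous in $P_{UX}$. So its
maximum $L_b(Q)$ is attained, concave and upper semicontinuous. A finite concave function
on a polytope is lower semicontinuous \cite[Theorem 10.2]{rock}. Hence $L_a$ and $L_b$ are
continuous.

Finally, suppose that a splitting has $H(Z|U)=H(W|Q)$. Then $I(U;Z|X)=0$, so
$P_{Z|U=u}=W(\cdot|x)$ whenever $P_{UX}(u,x)>0$. Replacing each $u$ by one such $x$ gives a
splitting that satisfies (b), and does not decrease $H(X|U)$. Thus
$L_a(Q,H(W|Q))\le L_b(Q)$. It follows that for all $\xi\ge0$,
\[
J(Q,\xi)=H(Q)-\max\big\{L_b(Q),\ L_a\big(Q,\min\{\xi,H(W|Q)\}\big)\big\},
\]
and this expression is continuous.\hfill$\square$

\section{Proof of Lemma~\ref{lem:col}}\label{app:col}
\textbf{Step 1:} Cover all lists by few small sets.

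Put $v=d2^k$. For $\bz_1,\dots,\bz_v\in\cZ^n\cup\{\perp\}$, let $S_\bx$ be the number of
indices $i$ with $\bz_i\in\cT(\bx)$, and put $\cK=\{\bx\in\cC:S_\bx\ge3d\}$. There are at
most $2^{dv}$ such sets $\cK$.

Given an admissible $P$, draw the $\bz_i$ independently from $P$, assigning any missing
mass to $\perp$. If $P(\cT(\bx))<2^{-k}$, then $\mathbb E\,2^{S_\bx}\le e^d$, so
$\Pr[S_\bx\ge3d]\le(e/8)^d<2^{-d}$. If $P(\cT(\bx))\ge8\cdot2^{-k}$, then
$\mathbb E\,2^{-S_\bx}\le e^{-4d}$, so $\Pr[S_\bx<3d]\le(8e^{-4})^d<2^{-d}$. Since
$|\cC|\le2^{d-1}$, some sample gives
\[
\cL(P,8\cdot2^{-k})\subseteq\cK\subseteq\cL(P,2^{-k}).
\]
In particular, this $\cK$ has at most $N$ elements.

\textbf{Step 2:} Choose $\chi$ uniformly at random.

Put $K=2dv=2d^22^k$. A set of size at most $N$ contains $K$ elements of a given fibre of
$\chi$ with probability at most $\binom NKN^{-K}\le1/K!\le2^{1-K}$. Sum over the sets $\cK$
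of size at most $N$ and over the $N\le2^{d-1}$ fibres. The total is at most
$2^{dv+d-K}<1$, so a suitable $\chi$ exists.\hfill$\square$

\section{Proof of Lemma~\ref{lem:list}}\label{app:list}
\textbf{Step 1:} Reduce a list to one letter.

Suppose that $\max P\le2^{-l_A}$ and that $\cL=\cL(P,2^{-k})$ is non-empty. Draw $\bX$
uniformly from $\cL$, and draw $\bZ$ from $P$ conditioned on $\cT(\bX)$. Then
$P_{\bZ|\bX}(\bz|\bx)\le2^kP(\bz)\le2^{k-l_A}$. Since $P$ has total mass at most one,
\[
I(\bX;\bZ)\le\mathbb E\log\frac{P_{\bZ|\bX}(\bZ|\bX)}{P(\bZ)}\le k,\qquad
H(\bZ|\bX)\ge l_A-k .
\]
Let $i$ be an independent uniform index, and put $X=X_i$, $Z=Z_i$ and
$U=(i,X^{i-1},Z^{i-1})$. Then $P_{XZ}$ is the expected joint type of $(\bX,\bZ)$. The chain
rule gives
\begin{equation}\label{eq:single}
\begin{aligned}
nI(X;Z|U)&\le\sum_jI(X_j;\bZ|X^{j-1})=I(\bX;\bZ)\le k,\\
nH(Z|U)&\ge H(\bZ|\bX)\ge l_A-k,\\
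nH(X|U)&\ge H(\bX|\bZ)\ge\log|\cL|-k .
\end{aligned}
\end{equation}

\textbf{Step 2:} Prove (i).

Since $H(Q)-J(Q,\xi_A)\ge0$, it suffices to consider a subsequence of non-empty lists, all
with the same kind of admissible $P$, along which $\frac1n\log|\cL|$ converges.

If $\max P\le2^{-l_A}$, then Step~1 gives $\|P_{XZ}-W\times Q\|_\infty\le2\nu$. By
\eqref{eq:single} and compactness of the set $\Lambda$ of Appendix~\ref{app:cont}, a limit
point is a splitting of $Q$ with $H(Z|U)\ge\xi_A$ and $H(X|U)\ge\lim\frac1n\log|\cL|$.

If $P=W^n(\cdot|\bu)$, fix $\bx\in\cL$. By Hoeffding's inequality, every entry of the joint
type of $(\bx,\bZ)$ is within $\nu$ of its mean $\sum_uP_{\bu\bx}(u,x)W(z|u)$, except with
probability $2|\cX||\cZ|e^{-2\sqrt n}$. For large $n$ this is less than $2^{-k}$, so some
such output lies in $\cT(\bx)$. Hence $P_{\bu\bx}$ satisfies \eqref{eq:typeb} up to an
error of $3\nu$. There are polynomially many joint types $P_{UX}$, and each accounts for at
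most $2^{nH(X|U)}$ strings $\bx$. A limit point of the most frequent joint type in $\cL$
therefore gives a splitting that satisfies (b), with $H(X|U)\ge\lim\frac1n\log|\cL|$.

In both cases $H(X|U)=H(Q)-I(X;U)\le H(Q)-J(Q,\xi_A)$.

\textbf{Step 3:} Prove (ii).

Note that $\kappa_n*\gamma_n=p+2\nu$ and $\kappa_n\le1/2$. If $\max P\le2^{-l_A}$, then
Step~1 gives $\Pr[X\ne Z]\le p+\nu$. By Pinsker's inequality and \eqref{eq:single},
$P_{UXZ}$ is within total variation distance $\sqrt{k\ln2/(2n)}=\nu$ of
$P_UP_{X|U}P_{Z|U}$. Lemma~\ref{lem:ops}, applied to the latter distribution, gives
\[
h^{-1}(H(X|U))*\gamma_n\le p+2\nu .
\]
So $H(X|U)\le h(\kappa_n)$, and $\log|\cL|\le nh(\kappa_n)+k$ by \eqref{eq:single}.

If $P=W^n(\cdot|\bu)$ and $d_H(\bx,\bu)=tn$, then $d_H(\bx,\bZ)$ has mean $n(t*p)$. By
Hoeffding's inequality, $\bx\in\cL$ requires $t*p\le p+2\nu$. This forces $t\le1/2$, and
then $t\le\kappa_n$ because $\gamma_n\le p$. So $\cL$ lies in a Hamming ball of size at
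most $2^{nh(\kappa_n)}$.\hfill$\square$

\end{document}
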